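\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\claim}[1]{\medskip\noindent Claim #1.}

\begin{document}

\title{Maximal pretopologies and cancellation of submersions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58B10; Secondary 18F10, 46T05, 57N15}
\keywords{pretopology, submersion, Fr\'echet manifold, two-out-of-three property, homology manifold}

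\begin{abstract}
We prove that the surjective submersions of Fr\'echet manifolds lack the two-out-of-three property, which settles a question of Meyer and Zhu, and that no larger pretopology has this property. We also determine the maximal pretopology on Banach manifolds and treat two further categories: smooth retracts, where the property is restored, and topological manifolds, where a map can admit all pullbacks without being a submersion.
\end{abstract}

\maketitle

\section{Introduction}

Pretopologies go back to Grothendieck. They provide the setting in which groupoids, principal bundles and Morita equivalences can be defined inside a general category; systematic accounts are due to Roberts \cite{Roberts}, Meyer, Zhu \cite{MZ} and Waldorf \cite{Waldorf}. A pretopology is additional data, namely a class of morphisms called covers, which has to be stable under composition and under pullbacks. In categories of manifolds this is a serious restriction, because most pullbacks do not exist. The morphisms which do admit all pullbacks form the maximal pretopology. For smooth manifolds of finite dimension, Metzler \cite{Metzler} showed that these are exactly the submersions, see also \cite[Section 5.1]{Waldorf} and the related result of Cruttwell, Lanfranchi \cite[Section 2.5]{CL}. Surjective submersions still form a pretopology on Banach, Fr\'echet and locally convex manifolds \cite[Section 9.3]{MZ}. The last two cases are needed as soon as mapping spaces or diffeomorphism groups appear.

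Parts of the theory require a cancellation rule, the \emph{two-out-of-three property} \cite[Assumption 2.7]{MZ}: if $p$ and $f\circ p$ are covers, then $f$ is a cover. It allows one to test a map after passing to a cover of its domain, and a variant of it is a hypothesis in the homotopy theory of higher groupoids of Rogers, Zhu \cite{RZ}. Meyer and Zhu verify the rule for Banach manifolds by means of the implicit function theorem and leave the Fr\'echet and the locally convex case open. A theorem of Gl\"ockner \cite{Gloeckner} extends the argument to all $f$ with values in a Banach manifold. For Fr\'echet targets the implicit function theorem fails, see Hamilton \cite{Hamilton}. This alone does not decide the question, since the hypothesis already supplies local normal forms for both $p$ and $f\circ p$.

Here we give a negative answer. We construct a smooth self-map $f$ of the space $s$ of rapidly decreasing sequences whose composite with the projection $s\times s\rightarrow s$ is again this projection, up to a diffeomorphism, although $f$ does not even belong to the maximal pretopology. Hence the rule fails for \emph{every} pretopology on Fr\'echet or locally convex manifolds in which this projection is a cover. On the positive side we extend Metzler's lemma to all maps with values in a Banach manifold. In particular, the submersions form the maximal pretopology on Banach manifolds.

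In section \ref{examples} we show that the rule can be recovered by enlarging the category instead of the pretopology: it holds for spaces modelled on smooth retracts. We then prove that Metzler's lemma is false for topological manifolds. There is a map from a closed $6$-manifold onto the circle which admits all pullbacks, but has fibres with different fundamental groups. We do not decide whether a smooth map with a non-normable target which admits all pullbacks has to be a submersion.

\section{Notation and Preparatory Results}

Smoothness of maps between open subsets of real Hausdorff locally convex spaces is understood as in \cite{GN, Hamilton}: all iterated directional derivatives exist and are jointly continuous. Manifolds are Hausdorff and have no boundary. They may be empty, and the model space may depend on the component. We write BMAN, FMAN and LMAN for the categories of smooth Banach, Fr\'echet and locally convex manifolds, and TMAN for the category of second countable topological manifolds of finite dimension and continuous maps. Throughout this section $\mathcal{C}$ is one of these four categories.

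\begin{definition}\label{universal} Let $f\colon X\rightarrow Z$ be a morphism in $\mathcal{C}$.
\begin{itemize}
\item[(a)] We call $f$ a \emph{submersion} if each point of $X$ has an open neighbourhood $V$ such that $f(V)$ is open and there is an isomorphism $V\cong f(V)\times W$ in $\mathcal{C}$ which turns $f|_V$ into the first projection.
\item[(b)] We call $f$ \emph{universal} if its pullback along every morphism $T\rightarrow Z$ exists in $\mathcal{C}$.
\end{itemize}
\end{definition}

The word universal is taken from Waldorf \cite{Waldorf}. Metzler \cite{Metzler} says \emph{representable}, and the French term is \emph{quarrable}. Submersions are universal, and their pullbacks are submersions, cf.~\cite[Section 9.3]{MZ}. We stress that (b) refers to the categorical pullback, which is not assumed to be a submanifold of $X\times T$. All that we shall know about it is the following.

\begin{lemma}\label{points} Let $(P,\xi,\eta)$ be a pullback of $f\colon X\rightarrow Z$ and $g\colon T\rightarrow Z$ in $\mathcal{C}$. Then $(\xi,\eta)$ maps $P$ bijectively onto $\{(x,t)\,;\,f(x)=g(t)\}$. A map $h$ from an object of $\mathcal{C}$ to $P$ is a morphism whenever $\xi\circ h$ and $\eta\circ h$ are morphisms.
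\end{lemma}
\begin{proof} The first assertion is the universal property applied to the one-point manifold. In the second, the universal property yields a morphism $h'$ with the same two components as $h$, and $h'=h$ by the first assertion.
\end{proof}

The space $s$ consists of all real sequences $x=(x_n)_{n\geq0}$ for which the norms $\|x\|_k=\sup_n(n+1)^k|x_n|$, $k\geq0$, are finite. The shift shows that $\RR\times s\cong s$.

\begin{lemma}\label{diagonal} Let $c_n\colon\RR\rightarrow\RR$, $n\geq0$, be smooth functions. Assume that for each $j\geq0$ there is $C_j$ with $|c_n^{(j)}(t)|\leq C_j(n+1)^{2j}$ for all $n$ and $t$. Then the map $\RR\times s\rightarrow s$, $(t,x)\mapsto(c_n(t)x_n)_n$, is smooth.
\end{lemma}
\begin{proof} Put $M_j(t,x):=(c_n^{(j)}(t)x_n)_n$. The hypothesis and Taylor's formula give
\begin{align*}
\|M_j(t,x)\|_k&\leq C_j\|x\|_{k+2j},\\
\|M_j(t+h,x)-M_j(t,x)\|_k&\leq C_{j+1}|h|\,\|x\|_{k+2j+2},\\
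\|M_j(t+h,x)-M_j(t,x)-hM_{j+1}(t,x)\|_k&\leq C_{j+2}h^2\|x\|_{k+2j+4}.
\end{align*}
As $M_j$ is linear in $x$, it is continuous, and its derivative at $(t,x)$ in the direction $(h,y)$ is $hM_{j+1}(t,x)+M_j(t,y)$. By induction all $M_j$ are smooth.
\end{proof}

We need two results from the literature. The second one enters only in \ref{topological}. There, an ENR is a Euclidean neighbourhood retract, and $X$ is a \emph{homology $n$-manifold} if $H_*(X,X\setminus\{x\};\ZZ)\cong H_*(\RR^n,\RR^n\setminus\{0\};\ZZ)$ for all $x\in X$.

\begin{proposition}\label{gloeckner}{\rm(Gl\"ockner \cite[Theorem A]{Gloeckner})} A smooth map $f$ from a locally convex manifold $X$ to a Banach manifold is a submersion if and only if $T_xf$ has a continuous linear right inverse for every $x\in X$.
\end{proposition}

\begin{proposition}\label{recognition}{\rm(Quinn \cite[Theorem 1.1]{Quinn}, Daverman \cite[Section 26]{Daverman})} Let $X$ be a connected ENR and a homology $n$-manifold with $n\geq4$. If some open subset of $X$ is homeomorphic to $\RR^n$, then $X\times\RR^2$ is a topological manifold.
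\end{proposition}

Indeed, Quinn's theorem shows that such an $X$ is a cell-like image of an $n$-manifold. By Daverman's theorem, which rests on the approximation theorem of Edwards, the product of a finite-dimensional cell-like image of an $n$-manifold, $n\geq3$, with $\RR^2$ is a manifold.

\section{Main Result}

We first fix the axioms, following Meyer and Zhu.

\begin{definition}\label{pretopology}(\cite[Section 2]{MZ}) A \emph{pretopology} on a category is a class of morphisms, the \emph{covers}, with the following properties.
\begin{itemize}
\item[{[P0]}] Isomorphisms are covers.
\item[{[P1]}] Composites of covers are covers.
\item[{[P2]}] The pullback of a cover along any morphism exists and is a cover.
\end{itemize}
It is \emph{subcanonical} if each cover $X\rightarrow Z$ is a coequalizer of the two projections $X\times_ZX\rightarrow X$. It has the \emph{two-out-of-three property} if $f$ is a cover whenever $p$ and $f\circ p$ are covers.
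\end{definition}

\begin{rem}\label{maximal}\mbox{}
\begin{itemize}
\item[(a)] Since covers are single morphisms here, the above is called a \emph{singleton Grothendieck topology} in \cite{Waldorf}.
\item[(b)] By [P2] all covers are universal. Conversely, the universal morphisms satisfy [P0]--[P2] by the pasting law for pullbacks. They therefore form the maximal pretopology, see \cite[Section 2.1]{Waldorf}. The additive counterpart of this argument bounds every exact structure by the stable kernel-cokernel pairs, see Sieg, Wegner \cite[Theorem 3.3]{SW}.
\end{itemize}
\end{rem}

Three known devices occur in the proof of (a) below. The operators $A_t$ join the identity to the backward shift, like the strongly continuous paths of Dixmier, Douady \cite{DD}. Their kernels jump in dimension, as in the splicings of Hofer, Wysocki, Zehnder \cite{HWZ1}. The formula for $\Phi$ is the dilation of Halmos \cite{Halmos}. The pullback used in (b) is a deformation to the normal cone. We denote by $\pr\colon s\times s\rightarrow s$ the first projection.

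\begin{theorem}\label{main}\mbox{}
\begin{itemize}
\item[(a)] There are a smooth surjection $f\colon s\rightarrow s$ and a diffeomorphism $\Phi$ of $s\times s$ with $f\circ\pr=\pr\circ\,\Phi$ such that $f$ is universal neither in {\rm FMAN} nor in {\rm LMAN}. Thus $\pr$ and $f\circ\pr$ are surjective submersions, but $f$ is not a submersion. No pretopology on {\rm FMAN} or {\rm LMAN} in which $\pr$ is a cover has the two-out-of-three property.
\item[(b)] A morphism of {\rm BMAN}, {\rm FMAN} or {\rm LMAN} whose target is a Banach manifold is universal if and only if it is a submersion. On {\rm BMAN}, the submersions form the maximal pretopology and the surjective submersions form the maximal subcanonical one.
\end{itemize}
\end{theorem}

\begin{proof} (a) Choose a smooth function $\theta\colon\RR\rightarrow[0,\pi/2]$ with $\theta(u)=0$ for $u\leq0$ and $\theta(u)=\pi/2$ for $u\geq1$. For $n\geq0$ put
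\[
\theta_n(t):=\theta(n+1-1/t)\ \text{ if }t>0,\qquad\theta_n(t):=0\ \text{ if }t\leq0,
\]
and let $\theta_{-1}:=0$. The function $\theta_n$ vanishes for $t\leq1/(n+1)$ and is therefore smooth on $\RR$. If $\theta_{n-1}(t)\neq0$, then $t>0$ and $n-1/t>0$, whence $\theta_n(t)=\pi/2$. This shows
\begin{equation}\label{orth}
\sin\theta_{n-1}(t)\,\cos\theta_n(t)=0\qquad(n\geq0,\ t\in\RR).
\end{equation}
With $x_{-1}:=0$ we define
\begin{align*}
(A_tx)_n&:=\cos\theta_n(t)\,x_n+\sin\theta_n(t)\,x_{n+1},\\
(B_tx)_n&:=\cos\theta_n(t)\,x_n+\sin\theta_{n-1}(t)\,x_{n-1}.
\end{align*}

\claim{A} The maps $(t,x)\mapsto A_tx$ and $(t,x)\mapsto B_tx$ are smooth from $\RR\times s$ to $s$, and $A_tB_t=\id_s$.

\medskip
Let $\chi$ be $\cos\circ\,\theta$ or $\sin\circ\,\theta$, and let $j\geq1$. All derivatives of $\chi$ are bounded. For $t>0$, the $j$-th derivative of $t\mapsto\chi(n+1-1/t)$ is a linear combination of the functions $\chi^{(i)}(n+1-1/t)\,t^{-i-j}$, $1\leq i\leq j$, with coefficients independent of $n$. It vanishes unless $1/t\leq n+1$. Hence the sequences $(\cos\theta_n)_n$ and $(\sin\theta_n)_n$ satisfy the hypothesis of \ref{diagonal}. Since both shifts are continuous on $s$, smoothness follows. Moreover,
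\[
(A_tB_tx)_n=x_n+\cos\theta_n\sin\theta_{n-1}\,x_{n-1}+\sin\theta_n\cos\theta_{n+1}\,x_{n+1}=x_n
\]
by \eqref{orth}. This proves Claim A.

\medskip
We work with $E:=\RR\times s$ in place of the isomorphic space $s$ and define
\[
f\colon E\rightarrow E,\qquad f(t,x):=(t,A_tx).
\]
By Claim A this is a smooth surjection.

\claim{B} There is a diffeomorphism $\Phi$ of $E\times E$ with $f\circ\pr=\pr\circ\,\Phi$.

\medskip
Put $Q_t:=\id_s-B_tA_t$. From $A_tB_t=\id_s$ we get $A_tQ_t=0$, $Q_tB_t=0$ and $Q_t^2=Q_t$. Consequently,
\[
\begin{bmatrix}A_t&0\\Q_t&B_t\end{bmatrix}\begin{bmatrix}B_t&Q_t\\0&A_t\end{bmatrix}
=\begin{bmatrix}\id_s&0\\0&\id_s\end{bmatrix}
=\begin{bmatrix}B_t&Q_t\\0&A_t\end{bmatrix}\begin{bmatrix}A_t&0\\Q_t&B_t\end{bmatrix}.
\]
So the two maps
\begin{align*}
\Phi\big((t,x),(u,y)\big)&:=\big((t,A_tx),(u,Q_tx+B_ty)\big),\\
\Psi\big((t,x),(u,y)\big)&:=\big((t,B_tx+Q_ty),(u,A_ty)\big)
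\end{align*}
are inverse to each other. They are smooth by Claim A, and the first component of $\Phi$ is $f\circ\pr$. This proves Claim B.

\claim{C} We have $\ker A_t=0$ for $t\leq0$. For $t>0$ the kernel is spanned by
\[
w(t):=\big((-1)^n\sin\theta_n(t)\,\cos\theta_{n-1}(t)\big)_{n\geq0}.
\]
The curve $w$ is smooth on $(0,\infty)$, it locally involves only finitely many coordinates, and $\sum_nw_n(t)^2=1$.

\medskip
For $t\leq0$ the operator $A_t$ is the identity. Let $t>0$ and let $k$ be the integer part of $1/t$. Then $\theta_n(t)=0$ for $n<k$ and $\theta_n(t)=\pi/2$ for $n>k$. Therefore
\[
A_tx=\big(x_0,\dots,x_{k-1},\ \cos\theta_k(t)\,x_k+\sin\theta_k(t)\,x_{k+1},\ x_{k+2},x_{k+3},\dots\big)
\]
and $w(t)=(-1)^k\big(\sin\theta_k(t)\,e_k-\cos\theta_k(t)\,e_{k+1}\big)$, where the $e_n$ are the unit vectors. As $k$ is locally bounded in $t$ and each coordinate of $w$ is smooth, Claim C follows.

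\claim{D} The pullback of $f$ along $g\colon\RR\rightarrow E$, $g(t):=(t,0)$, exists neither in FMAN nor in LMAN.

\medskip
Assume that $P$ is a pullback in one of these categories. By \ref{points} we may identify $P$ with the set $\{(t,x)\in\RR\times s\,;\,A_tx=0\}$ in such a way that the inclusion into $\RR\times s$ is smooth, and a map into $P$ is smooth if it is smooth into $\RR\times s$. Let $P_-$ and $P_+$ be the open subsets of $P$ given by $t<0$ and $t>0$. The map $t\mapsto(t,0)$ is a diffeomorphism from $(-\infty,0)$ onto $P_-$, with inverse $(t,x)\mapsto t$. By Claim C the map $(t,\lambda)\mapsto(t,\lambda w(t))$ is a diffeomorphism from $(0,\infty)\times\RR$ onto $P_+$, with inverse $(t,x)\mapsto(t,\sum_nx_nw_n(t))$.

Now $\gamma(t):=(t,0)$ is a smooth curve in $P$ defined on all of $\RR$. The dimension of the tangent spaces of a manifold is locally constant and hence constant along $\gamma$. But it equals $1$ at $\gamma(-1)$ and $2$ at $\gamma(1)$. This contradiction proves Claim D.

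\medskip
In particular $f$ is not a submersion. If $\pr$ is a cover in some pretopology on FMAN or LMAN, then so is $f\circ\pr=\pr\circ\,\Phi$ by [P0] and [P1]. By Claim D and \ref{maximal}.(b), however, $f$ is not a cover. This finishes the proof of (a).

\medskip
(b) We only have to show that a universal morphism $f\colon X\rightarrow Z$ into a Banach manifold is a submersion. Fix $x_0\in X$ and a chart $\varphi\colon V\rightarrow\varphi(V)\subseteq F$ of $Z$ with $\varphi(f(x_0))=0$, where $F$ is a Banach space. The set
\[
T:=\{(\lambda,y)\in\RR\times F\,;\,\lambda y\in\varphi(V)\}
\]
is open and contains $\RR\times\{0\}$ and $\{0\}\times F$. Let $P$ be the pullback of $f$ along $g\colon T\rightarrow Z$, $g(\lambda,y):=\varphi^{-1}(\lambda y)$, with projections $\xi\colon P\rightarrow X$ and $(\Lambda,\eta)\colon P\rightarrow T$. Then
\begin{equation}\label{cone}
\varphi\circ f\circ\xi=\Lambda\cdot\eta.
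\end{equation}
By \ref{points} the formulas $a(y):=(x_0,0,y)$ and $b(\lambda):=(x_0,\lambda,0)$ define smooth maps $a\colon F\rightarrow P$ and $b\colon\RR\rightarrow P$. They satisfy $a(0)=b(0)$ and $\eta\circ a=\id_F$.

\claim{E} For some $\lambda\neq0$ the map $T_{b(\lambda)}\eta$ has a continuous linear right inverse.

\medskip
We work in a chart of $P$ around $b(0)$. For small $\lambda$ put
\[
L(\lambda):=d\eta(b(\lambda))\circ da(0)\colon F\rightarrow F.
\]
Then $L(0)=\id_F$, and $(\lambda,y)\mapsto L(\lambda)y$ is smooth. Its partial derivative with respect to $\lambda$ is continuous and is linear in $y$. Hence there is $\delta>0$ such that this derivative has norm at most $1$ for $|\lambda|\leq\delta$ and $\|y\|\leq\delta$. Integration yields $\|L(\lambda)-\id_F\|\leq|\lambda|/\delta$ in the operator norm. For $0<|\lambda|<\delta$ the operator $L(\lambda)$ is thus invertible, and $da(0)\circ L(\lambda)^{-1}$ is the required right inverse. This proves Claim E.

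\medskip
Take $\lambda$ as in Claim E and let $R$ be the right inverse. We differentiate \eqref{cone} at $b(\lambda)$. Since $\eta(b(\lambda))=0$, we obtain
\[
T_{x_0}(\varphi\circ f)\circ T_{b(\lambda)}\xi=\lambda\,T_{b(\lambda)}\eta.
\]
Therefore $\lambda^{-1}T_{b(\lambda)}\xi\circ R$ is a continuous linear right inverse of $T_{x_0}(\varphi\circ f)$. As $x_0$ was arbitrary, $f$ is a submersion by \ref{gloeckner}.

By \ref{maximal}.(b) the submersions now form the maximal pretopology on BMAN. The surjective ones form a subcanonical pretopology by \cite[Section 9.3]{MZ}. Finally, each cover in a subcanonical pretopology is surjective. Otherwise its pullback along a point outside its image would be a cover $\emptyset\rightarrow\{z\}$, which is not a coequalizer of its kernel pair.
\end{proof}

\begin{rem}\mbox{}
\begin{itemize}
\item[(a)] A non-normable target cannot be avoided in \ref{main}.(a). If $f$ maps into a Banach manifold, $p$ is surjective and $f\circ p$ is a submersion, then $f$ is a submersion by \ref{gloeckner} and the chain rule.
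\item[(b)] The estimates in the proof of \ref{diagonal} show that $f$, $\Phi$ and $\Phi^{-1}$ are smooth tame maps in the sense of \cite{Hamilton}. So restricting to the Nash--Moser category does not restore the rule.
\item[(c)] The \v{C}ech groupoid of $\pr$ is Morita equivalent to the manifold $s$. The morphism from this groupoid to $s$ induced by $f$ is a submersion on objects and on arrows, whereas $f$ is not. For Fr\'echet Lie groupoids this property of a morphism is therefore not invariant under Morita equivalence of the source.
\end{itemize}
\end{rem}

\section{Applications and Examples}\label{examples}

Theorem \ref{main} locates the obstruction in a missing pullback. Our first example supplies such pullbacks. It uses smooth retracts as local models, an idea which Hofer, Wysocki, Zehnder \cite{HWZ2} developed in their scale calculus.

\begin{example}\label{retracts} A \emph{local model} is the image $O$ of a smooth map $r\colon U\rightarrow U$ with $r\circ r=r$, where $U$ is open in a Fr\'echet space. A map $h$ from $O$ to another local model is \emph{smooth} if $h\circ r$ is smooth as a map into the ambient Fr\'echet space. This is independent of $r$, because $h\circ r'=(h\circ r)\circ r'$ for any second retraction $r'$ onto $O$. Open subsets and finite products of local models are local models. Let RET be the category of Hausdorff spaces with a smooth atlas of local models. It contains FMAN as a full subcategory.

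Let $\rho\colon W\rightarrow W$ be a smooth idempotent on an open subset of an object $X$ of RET. If $O\subseteq W$ is a chart domain with retraction $r$, then $\rho\circ r$ retracts the open set $r^{-1}(O\cap\rho^{-1}(O))$ onto $O\cap\rho(W)$. Hence $\rho(W)$ is an object of RET, and a map into $\rho(W)$ is smooth if and only if it is smooth into $X$.

We call a morphism $f\colon X\rightarrow Z$ of RET a \emph{weak submersion} if for each $x_0\in X$ there are an open neighbourhood $W$ of $(x_0,f(x_0))$ in $X\times Z$ and a smooth map $\sigma_f\colon W\rightarrow X$ such that
\[
f(\sigma_f(x,z))=z\qquad\text{and}\qquad\sigma_f(x,f(x))=x
\]
wherever these expressions are defined. Submersions of Fr\'echet manifolds are weak submersions: on $f(V)\times W'$ as in \ref{universal}.(a) take $\sigma_f((z',w),z)=(z,w)$. The map $z\mapsto\sigma_f(x_0,z)$ is a local section of $f$ through $x_0$. By \ref{gloeckner} the two notions thus agree for maps from a Fr\'echet manifold to a Banach manifold.

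\emph{The surjective weak submersions form a subcanonical pretopology on {\rm RET} with the two-out-of-three property.}

Axiom [P0] is clear. For [P1] take $\sigma_{g\circ f}(x,z):=\sigma_f(x,\sigma_g(f(x),z))$. For [P2] let $g\colon T\rightarrow Z$ be smooth and consider a point $(x_0,t_0)$ of $P:=\{(x,t)\,;\,f(x)=g(t)\}$. On the open set $W_1:=\{(x,t)\,;\,(x,g(t))\in W\}$ define
\[
\rho(x,t):=(\sigma_f(x,g(t)),t).
\]
This map has values in $P$ and fixes $P\cap W_1$. It therefore restricts to a smooth idempotent on $W_1\cap\rho^{-1}(W_1)$ with image $P\cap W_1$. By the preceding discussion $P$ is an object of RET and a pullback. The projection $P\rightarrow T$ is surjective, and $((x,t),t')\mapsto(\sigma_f(x,g(t')),t')$ shows that it is a weak submersion.

A smooth map which is constant on the fibres of a cover descends to a map on the base, and local sections show that this map is smooth. So the pretopology is subcanonical. Finally, let $p\colon X\rightarrow Y$ and $f\circ p\colon X\rightarrow Z$ be covers. Given $y_0=p(x_0)$, choose a local section $j$ of $p$ with $j(y_0)=x_0$ and put
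\[
\sigma_f(y,z):=p\big(\sigma_{f\circ p}(j(y),z)\big).
\]
Then $f(\sigma_f(y,z))=z$ and $\sigma_f(y,f(y))=p(j(y))=y$. As $f$ is surjective, it is a cover.
\end{example}

In particular, the map of \ref{main}.(a) becomes a cover in RET. The second example shows that in the topological category the maximal pretopology contains more than the submersions, even in finite dimensions. It is known from the work of Daverman, Tinsley \cite{DT} that acyclic maps give decompositions of manifolds into submanifolds of varying homotopy type. The new point is that all pullbacks can be manifolds.

\begin{example}\label{topological} \emph{There are a closed topological $6$-manifold $M$ and a map $f\colon M\rightarrow S^1$ which is a cover in a subcanonical pretopology on {\rm TMAN}, but is not a submersion. Its fibres have different fundamental groups.}

Let $\Sigma$ be the Poincar\'e homology $3$-sphere, and let $D\subseteq\Sigma$ be the complement of the interior of a smoothly embedded closed ball. Then $D$ is a compact acyclic polyhedron, $\pi_1(D)\rightarrow\pi_1(\Sigma)$ is an isomorphism of non-trivial groups, and $\Sigma/D\cong S^3$. Fix $d_0\in D$. For a manifold $T$ and a closed set $C\subseteq T$ let
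\[
q\colon\Sigma\times T\rightarrow P(T,C)
\]
be the quotient map which collapses each set $D\times\{t\}$ with $t\in C$ to a point. The map $q$ is closed and has compact fibres. Hence $P(T,C)$ is locally compact, separable and metrizable, and the projection $P(T,C)\rightarrow T$ is proper. For a continuous map $g\colon T'\rightarrow T$ the natural map
\begin{equation}\label{basechange}
P(T',g^{-1}(C))\rightarrow P(T,C)\times_TT'
\end{equation}
is a continuous bijection between Hausdorff spaces which are proper over $T'$. It is thus a homeomorphism.

We show that $P(T,C)\times S^2$ is always a manifold. This is a local question on $T$, and it is clear if $C$ is empty or equal to $T$. So let $T=\RR^m$ with $m\geq1$, let $\emptyset\neq C\neq T$, and write $P:=P(T,C)$.

\claim{A} The space $P$ is an ENR.

\medskip
It is the union of a closed copy of $C$ and an open subset which is a manifold. By the sum theorem it has finite dimension. By Borsuk's criterion \cite[IV.8.12]{Dold} it suffices to show that $P$ is locally contractible at the points $q(D\times\{t_0\})$, $t_0\in C$. Let $B_r$ be the open ball of radius $r$ about $t_0$ and put $Q_r:=q(D\times B_r)$. Let $D_\varepsilon$ be the union of $D$ with an open outer collar of width $\varepsilon$. The sets $q(D_\varepsilon\times B_r)$ form a neighbourhood basis of our point, and each of them deformation retracts onto $Q_r$. It is therefore enough to contract $Q_r$ inside $Q_{4r}$.

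Choose a locally finite triangulation of $O:=T\setminus C$ by Euclidean simplices $\kappa$ with $\diam\kappa\leq\dist(\kappa,C)$, for instance by subdividing Whitney cubes. For each vertex $v$ choose a nearest point $c_v\in C$. Let $Y$ be the complex obtained from $O$ by attaching at each vertex $v$ a new edge $[v,v']$. Let $h\colon Y\rightarrow T$ be the inclusion on $O$, and let it map $[v,v']$ affinely onto the segment $[v,c_v]$. Let $N$ be the CW complex obtained from $D\times Y$ by collapsing each $D\times\{v'\}$ to a point. Since $h(v')\in C$, the map $\id_D\times h$ induces a continuous map $\bar{h}\colon N\rightarrow q(D\times T)$.

For a simplex $\kappa$ let $N_\kappa\subseteq N$ consist of $D\times\kappa$ and the cones over $D\times\{v\}$ for the vertices $v$ of $\kappa$. The union of $D\times\kappa$ with one of these cones is contractible. Hence $N_\kappa$ is homotopy equivalent to a finite, possibly empty, wedge of suspensions of $D$. The suspension of $D$ is simply connected and acyclic, so $N_\kappa$ is contractible. Moreover, $N_{\kappa'}\subseteq N_\kappa$ for each face $\kappa'$ of $\kappa$. By induction over the product cells of $D\times O$ we therefore find a homotopy
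\[
H\colon D\times O\times[0,1]\rightarrow N
\]
from the inclusion to the map $(d,t)\mapsto(d_0,t)$ such that $H(D\times\kappa\times[0,1])\subseteq N_\kappa$ for all $\kappa$.

Let $t\in\kappa$ and $\delta:=\dist(t,C)$. Then $\diam\kappa\leq\delta$, and $|v-c_v|\leq2\delta$ for the vertices $v$ of $\kappa$. So every point $\bar{h}(H(d,t,u))$ lies over a point of $T$ at distance at most $3\delta$ from $t$. Define a homotopy $G$ on $q(D\times T)$ to be $\bar{h}\circ H$ over $O$ and stationary over $C$. The estimate gives
\[
G(Q_r\times[0,1])\subseteq Q_{4r}\qquad\text{for all }t_0\in C\text{ and }r>0.
\]
As the $Q_r$ form a neighbourhood basis of $q(D\times\{t_0\})$ in $q(D\times T)$, the homotopy $G$ is continuous over $C$ as well. It deforms $Q_r$ inside $Q_{4r}$ into the contractible set $q(\{d_0\}\times B_r)$. This proves Claim A.

\claim{B} The space $P$ is a homology $(m+3)$-manifold.

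\medskip
For an open set $V\subseteq P$, the map $q\colon q^{-1}(V)\rightarrow V$ is a closed surjection between ENRs whose fibres are points or copies of $D$. By the Vietoris--Begle theorem \cite[6.9.15]{Spanier} it induces isomorphisms in Alexander--Spanier cohomology, hence in singular cohomology, with coefficients in any field. It thus induces isomorphisms in integral homology. For $y\in P$, the five lemma and duality \cite[6.2.17]{Spanier} in the orientable manifold $\Sigma\times T$ give
\[
H_k(P,P\setminus\{y\})\cong H_k\big(\Sigma\times T,(\Sigma\times T)\setminus q^{-1}(y)\big)\cong H^{m+3-k}(q^{-1}(y)).
\]
The last group is $\ZZ$ for $k=m+3$ and zero otherwise. This proves Claim B.

\medskip
The space $P$ is connected and contains $(\Sigma\setminus D)\times T\cong\RR^{m+3}$ as an open subset. By \ref{recognition} the product $P\times\RR^2$ is a manifold, and hence so is $P\times S^2$.

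Now let $C\subseteq S^1$ be a closed arc, put $M:=P(S^1,C)\times S^2$, and let $f\colon M\rightarrow S^1$ be the projection. Then $M$ is a closed $6$-manifold. By \eqref{basechange} the topological fibre product of $f$ with any morphism $g\colon T\rightarrow S^1$ of TMAN is the manifold $P(T,g^{-1}(C))\times S^2$. So $f$ is universal. It has the section $t\mapsto(q(d_0,t),z)$, where $z\in S^2$ is fixed. The universal morphisms which have a section form a subcanonical pretopology, and $f$ is one of its covers.

The fibre of $f$ is $S^3\times S^2$ over $C$ and $\Sigma\times S^2$ over the complement. Let $t_0$ be an endpoint of $C$. If $f$ were a submersion, then $(q(d_0,t_0),z)$ would have an open neighbourhood $V$ whose intersections with the fibres of $f$ are empty or open balls. For $t\notin C$ close to $t_0$, the set $V$ contains $q(D\times\{t\})\times\{z\}$. The inclusion of $D\times\{z\}$ into $\Sigma\times S^2$ would then be null-homotopic, although it is non-trivial on fundamental groups. Hence $f$ is not a submersion.
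\end{example}

\begin{thebibliography}{99}

\bibitem{CL} \textsc{G.~Cruttwell} and \textsc{M.~Lanfranchi}, Pullbacks in tangent categories and tangent display maps, arXiv:2502.20699 (2025).

\bibitem{Daverman} \textsc{R.~J.~Daverman}, Decompositions of Manifolds (Academic Press, Orlando, 1986).

\bibitem{DT} \textsc{R.~J.~Daverman} and \textsc{F.~C.~Tinsley}, Laminations, finitely generated perfect groups, and acyclic maps, Michigan Math. J. \textbf{33}, 343--351 (1986).

\bibitem{DD} \textsc{J.~Dixmier} and \textsc{A.~Douady}, Champs continus d'espaces hilbertiens et de $C^*$-alg\`ebres, Bull. Soc. Math. France \textbf{91}, 227--284 (1963).

\bibitem{Dold} \textsc{A.~Dold}, Lectures on Algebraic Topology (Springer, Berlin, 1972).

\bibitem{Gloeckner} \textsc{H.~Gl\"ockner}, Fundamentals of submersions and immersions between infinite-dimensional manifolds, arXiv:1502.05795 (2015).

\bibitem{GN} \textsc{H.~Gl\"ockner} and \textsc{K.-H.~Neeb}, Infinite-Dimensional Lie Groups, arXiv:2602.12362 (2026).

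\bibitem{Halmos} \textsc{P.~R.~Halmos}, Normal dilations and extensions of operators, Summa Brasil. Math. \textbf{2}, 125--134 (1950).

\bibitem{Hamilton} \textsc{R.~S.~Hamilton}, The inverse function theorem of Nash and Moser, Bull. Amer. Math. Soc. (N.S.) \textbf{7}, 65--222 (1982).

\bibitem{HWZ1} \textsc{H.~Hofer}, \textsc{K.~Wysocki} and \textsc{E.~Zehnder}, A general Fredholm theory I: a splicing-based differential geometry, J. Eur. Math. Soc. \textbf{9}, 841--876 (2007).

\bibitem{HWZ2} \textsc{H.~Hofer}, \textsc{K.~Wysocki} and \textsc{E.~Zehnder}, Sc-smoothness, retractions and new models for smooth spaces, Discrete Contin. Dyn. Syst. \textbf{28}, 665--788 (2010).

\bibitem{Metzler} \textsc{D.~Metzler}, Topological and smooth stacks, arXiv:math/0306176 (2003).

\bibitem{MZ} \textsc{R.~Meyer} and \textsc{C.~Zhu}, Groupoids in categories with pretopology, Theory Appl. Categ. \textbf{30}, 1906--1998 (2015).

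\bibitem{Quinn} \textsc{F.~Quinn}, An obstruction to the resolution of homology manifolds, Michigan Math. J. \textbf{34}, 285--291 (1987).

\bibitem{Roberts} \textsc{D.~M.~Roberts}, Internal categories, anafunctors and localisations, Theory Appl. Categ. \textbf{26}, 788--829 (2012).

\bibitem{RZ} \textsc{C.~L.~Rogers} and \textsc{C.~Zhu}, On the homotopy theory for Lie $\infty$-groupoids, with an application to integrating $L_\infty$-algebras, Algebr. Geom. Topol. \textbf{20}, 1127--1219 (2020).

\bibitem{SW} \textsc{D.~Sieg} and \textsc{S.-A.~Wegner}, Maximal exact structures on additive categories, Math. Nachr. \textbf{284}, 2093--2100 (2011).

\bibitem{Spanier} \textsc{E.~H.~Spanier}, Algebraic Topology (McGraw-Hill, New York, 1966).

\bibitem{Waldorf} \textsc{K.~Waldorf}, Internal geometry and functors between sites, arXiv:2408.04989 (2024).

\end{thebibliography}

\end{document}
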